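# Exact size–momentum–complexity relations in Lovelock and Lifshitz gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahish, Mohapatra, Sil and Bhamidipati found numerically that operator size and infalling momentum follow similar trends in Gauss–Bonnet and Lifshitz hyperscaling-violating black branes. We derive the correspondence from the field equations, in all Lovelock theories and in the Lifshitz dilaton models, measuring size by wormhole length and complexity by a weighted volume. For arbitrary planar-symmetric matter, with full backreaction, both growth rates are integrals of the infalling momentum. For a point particle we compute the size at first order in its backreaction, along the whole fall. A massless particle of energy $E$ in a neutral brane has size exactly $\beta(P-E)$, whatever the couplings. At fixed temperature, the previously reported trends with the Gauss–Bonnet coupling $\lambda$ and the hyperscaling exponent $\theta$ are reversed. Finally, the dominant energy condition gives a sharp bound $|\partial\mathcal C/\partial t_R|\le M_R$ in the Lifshitz models and in Lovelock theories with convex characteristic polynomial. In Gauss–Bonnet gravity this bound holds if and only if $\lambda\ge0$.

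## 1 Introduction

A simple operator in a chaotic system becomes more complicated with time, while the particle it creates in the bulk gains momentum. Susskind and collaborators [1–3] proposed that these are the same process:

$$
\text{size}\;\sim\;\beta P\;\sim\;\beta\,\frac{d\mathcal C}{dt}. \tag{1.1}
$$

Here $P$ is the radial momentum, $\mathcal C$ the complexity and $\beta$ the inverse temperature. For charged black holes, $\beta$ was conjectured to become position dependent [2].

The first relation is best understood where bulk symmetries determine the size. In the SYK model, size is measured by a two-sided correlator [4], and hence by the length of a wormhole. That length is related to the $AdS_2$ symmetry generators [5]. Mousatov extended this picture to the AdS vacuum and its BTZ quotients [6]. In more general black holes, shock waves give the late-time growth $e^{2\pi t/\beta}$ [7].

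The second relation was proved by Barbón, Martín-García and Sasieta from the momentum constraint of Einstein gravity [8]. It is exact in spherical symmetry and otherwise acquires a Weyl term [9]. Folkestad and Dhumuntarao found analogous formulas for other extremal surfaces [10]. Engelhardt and Folkestad bounded the volume growth by a function of the mass [11]. All three developments concern Einstein gravity. In Gauss–Bonnet and Lifshitz theories, complexity has been computed for eternal black holes and null shells [12–15].

Mahish et al. [16] tested (1.1) in these two theories by integrating particle trajectories. They reported that growth is suppressed by $\lambda$ and $\theta$ and enhanced by the dynamical exponent $z$. They also found suppression by the charge of the particle, as in [17]. Their size is proportional to the inverse radial position. It saturates at the horizon while the momentum diverges, so the comparison is qualitative.

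Here we replace that comparison by identities. We take the geometric definitions of size and complexity in (3.2) as the holographic dictionary, and everything else follows from classical gravity. Section 2 derives two local equations shared by both families of theories. Section 3 uses them to obtain the nonlinear correspondence (3.3), the size formula (3.6), the dependence on $\lambda,z,\theta$ and charge, and the sharp bound (3.12). Section 4 discusses the scope of the results.

## 2 Momentum of matter falling into the black brane

Consider a time-dependent planar metric in $n+2\ge4$ dimensions,

$$
ds^2=g_{AB}\,dx^Adx^B+r^2d\vec x^{\,2},
$$

where $g_{AB}$ is two-dimensional and $\vec x$ ranges over a torus of volume $\Omega$. Set $\gamma=8\pi G/n$.

A planar slice is a spacelike curve in $g_{AB}$. Let $l$ be its arclength, $e_1$ its unit tangent pointing to the right, and $e_0$ its future unit normal. Dots and primes denote derivatives along $e_0$ and $e_1$. Write

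$$
a=\dot r,\qquad b=r',\qquad \psi=-\frac{(\nabla r)^2}{r^2}=\frac{a^2-b^2}{r^2},\qquad H_{AB}=\nabla_A\nabla_Br .
$$

With $\nabla_1e_0=\kappa e_1$ and $\nabla_1e_1=\kappa e_0$, we have

$$
a'=H_{01}+\kappa b,\qquad b'=H_{11}+\kappa a. \tag{2.1}
$$

Each theory will supply constants $w_0>0$, $\alpha$, $\nu$ and a scalar $\zeta$ that vanishes at the boundary. From them define

$$
w=w_0r^\alpha e^{-\zeta},\qquad \chi=\frac{r^\nu e^{2\zeta}}{w_0},\qquad \mathcal N=w\chi r,\qquad D=n+1+\nu+2\alpha . \tag{2.2}
$$

Note that $w^2\chi r^{n+1}=w_0r^D$. In the vacuum, $1/w$ is the local curvature length and $\mathcal N$ is the redshift factor. We also define

$$
\xi=\chi\,(b\,e_0-a\,e_1),\qquad Y_\pm=\frac{b\mp a}{wr},\qquad F=Y_+Y_-,\qquad \Theta=\kappa+(n+\alpha)\frac ar-\dot\zeta . \tag{2.3}
$$

The vector $\xi$ is a rescaled Kodama vector [18]. It is independent of the slice and satisfies $\xi(r)=0$. The function $F=-\psi/w^2$ generalizes the blackening factor. A slice extremizes $\int wr^n\,dl$ exactly when $\Theta=0$.

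When a slice is carried along $\xi$, its line element $dl$ stretches at the rate $e_1\cdot\nabla_1\xi=-\chi'a-\chi H_{01}$. Adding $\xi(\log w)=-\chi(b\dot\zeta-a\zeta')$ gives

$$
\delta_\xi\log(w\,dl)=-\chi\Big(H_{01}+\frac{\nu ab}{r}+a\zeta'+b\dot\zeta\Big). \tag{2.4}
$$

Next put $U_\pm=wY_\pm$. Equation (2.1) gives $(b\mp a)'=H_{11}\mp H_{01}\mp\kappa(b\mp a)$. Eliminating $\kappa$ in favour of $\Theta$ and using $U_+U_-=-\psi$, we find

$$
w\,(Y_\pm'\pm\Theta Y_\pm)=\frac{H_{11}\mp H_{01}}{r}-\frac{n+1+2\alpha}{2}U_\pm^2-\frac{n-1}{2}\psi+U_\pm(\zeta'\mp\dot\zeta). \tag{2.5}
$$

In the next two subsections we show that the field equations reduce (2.4) and (2.5) to

$$
\delta_\xi(w\,dl)=\gamma\,\frac{\mathcal NJ}{Z}\,dl, \tag{2.6}
$$

$$
Y_\pm'\pm\Theta Y_\pm=\frac{Dw}{2}\big(h-Y_\pm^2\big)-\frac{\gamma\,(\rho\mp J)}{wZ}. \tag{2.7}
$$

Here $\rho$ is the energy density, and $J$ is the density of momentum towards the left, which is inward in the right exterior. The functions $Z>0$ and $h$ depend on the theory.

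### 2.1 Gauss–Bonnet and Lovelock gravity

A Lovelock theory with unit bare AdS radius is specified by a polynomial

$$
W(\psi)=1+\psi+\lambda\psi^2+\cdots,\qquad Z=\frac{dW}{d\psi}.
$$

Gauss–Bonnet gravity is the quadratic case, with $n\ge3$ and $\lambda<1/4$. The AdS vacuum corresponds to a root $\psi_\infty=-w_0^2$ and has radius $1/w_0$. We work on the regular branch: $\psi$ stays in an interval that contains $\psi_\infty$ and $0$ and on which $Z>0$. Put $Z_\infty=Z(\psi_\infty)$ and $\alpha=\nu=\zeta=0$.

For arbitrary matter, the $AB$ components of the field equations are [19]

$$
H_{AB}=r\Big[\frac{(n+1)W}{2Z}-\psi\Big]g_{AB}-\frac{\gamma r}{Z}\big(T_{AB}-g_{AB}T^C{}_C\big). \tag{2.8}
$$

With $\rho=T_{00}$ and $J=T_{01}$, they give

$$
\frac{H_{01}}{r}=-\frac{\gamma J}{Z},\qquad \frac{H_{11}}{r}=\frac{(n+1)W}{2Z}-\psi-\frac{\gamma\rho}{Z}.
$$

Substitution in (2.4) and (2.5) proves (2.6) and (2.7), with

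$$
h=\frac{1}{w_0^2}\Big(\frac WZ-\psi\Big)=1+\frac{W(\psi)+Z(\psi)(\psi_\infty-\psi)}{w_0^2Z}. \tag{2.9}
$$

The last numerator is the tangent to $W$ at $\psi$, evaluated at the root $\psi_\infty$. Hence $h\le1$ whenever $W$ is convex on the branch. For Gauss–Bonnet gravity, $h=1-\lambda(\psi-\psi_\infty)^2/(w_0^2Z)$.

### 2.2 Lifshitz and hyperscaling-violating gravity

Let $z>1$, $\theta<n$ and $\theta<n(z-1)$. Set

$$
w_0=1-\frac\theta n,\qquad \alpha=\frac{\theta}{n-\theta},\qquad \nu=\frac{z-1-\theta/n}{w_0},\qquad c=\alpha+\nu=\frac{z-1}{w_0}.
$$

Then $\nu>0$, $c>0$ and $Dw_0=n+z-\theta$. After a rescaling of the dilaton, the model of [20], whose four-dimensional branes are studied in [16], is

$$
16\pi G\,(\mathcal L-\mathcal L_{\rm m})=R-\frac n\nu(\partial\sigma)^2+Dw_0^2(n+c)\,e^{2\alpha\sigma/\nu}-\frac14e^{-2(n+\alpha)\sigma/\nu}\mathcal G^2 .
$$

The gauge field strength $\mathcal G$ supports the Lifshitz vacuum, in which $\sigma=\nu\log r$. The matter $\mathcal L_{\rm m}$ is neutral under $\mathcal G$ and otherwise arbitrary. Define

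$$
\zeta=\sigma-\nu\log r .
$$

By Gauss's law, the energy density of $\mathcal G$ is proportional to $r^{-2n}e^{2(n+\alpha)\sigma/\nu}$. With the flux at its vacuum value,

$$
\gamma\rho_{\mathcal G}=\frac{Dw_0^2c}{2n}\,r^{2\alpha}e^{2(n+\alpha)\zeta/\nu}.
$$

The flux and the potential together therefore have energy density $-Dw^2h/(2\gamma)$, where

$$
h=\frac{(n+c)\,e^{2c\zeta/\nu}-c\,e^{2(n+c)\zeta/\nu}}{n}. \tag{2.10}
$$

This function has its global maximum at $\zeta=0$. Thus $h\le1$ and $h=1+O(\zeta^2)$.

We count the fluctuation $\zeta$, but not the background dilaton, as infalling matter:

$$
\rho=T^{\rm m}_{00}+\frac{\dot\zeta^2+\zeta'^2}{2\gamma\nu},\qquad J=T^{\rm m}_{01}+\frac{\dot\zeta\zeta'}{\gamma\nu}.
$$

Einstein's equations are (2.8) with $W=\psi$ and the total stress tensor. They give

$$
\frac{H_{01}}{r}=-\gamma T^{\rm m}_{01}-\frac1\nu\Big(\frac{\nu a}{r}+\dot\zeta\Big)\Big(\frac{\nu b}{r}+\zeta'\Big),
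$$

$$
\frac{H_{11}\mp H_{01}}{r}=\frac{n-1}{2}\psi+\frac{Dw^2h}{2}-\gamma(T^{\rm m}_{00}\mp T^{\rm m}_{01})-\frac{(\nu U_\pm+\zeta'\mp\dot\zeta)^2}{2\nu}.
$$

When these are inserted in (2.4) and (2.5), all terms linear in $\partial\zeta$ cancel. What remains is (2.6) and (2.7), with $Z=Z_\infty=1$.

This cancellation is the reason for the factor $e^{-\zeta}$ in $w$. The weight $w$ is a local scalar of the theory, because the ratio of $\rho_{\mathcal G}$ to the potential determines $\zeta$, and $\sigma$ then determines $r$.

### 2.3 Charged branes and their local temperature

Let $\mathcal W=W(\psi)$ in Lovelock gravity and $\mathcal W=w_0^2(1-F)$ in the Lifshitz models. In both cases $d\mathcal W/dF=-w_0^2Z$. The mass function

$$
m=\frac{\Omega\,r^D\mathcal W}{2\gamma w_0} \tag{2.11}
$$

tends at a boundary to the mass $M$, which we assume finite. Computing $F'=(Y_+Y_-)'$ from (2.7) gives

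$$
m'=\Omega r^n\chi\,(\rho b-Ja). \tag{2.12}
$$

In the Lifshitz models there is an additional term $\Omega Dw_0r^{D-1}b\,(1-h)/(2\gamma)$, which is of second order in $\zeta$.

Now include a Maxwell field whose kinetic term carries the factor $e^{2\sigma}$, with $\sigma=0$ in Lovelock gravity. An enclosed charge $Q$ has field energy density $Q^2e^{-2\sigma}/(2\Omega^2r^{2n})$. Its contribution to $\Omega r^n\chi\rho$ is independent of $\zeta$ and equals $-\tfrac12Q\,\partial_r\Phi$, where

$$
\Phi(r)=\frac{Q\,r^{1-n-\nu}}{(n+\nu-1)\,\Omega w_0}.
$$

The static charged branes have $\zeta=0$, $\xi=\partial_t$ and

$$
ds^2=-\mathcal N^2F\,dt^2+\frac{dr^2}{w^2r^2F}+r^2d\vec x^{\,2},\qquad m=M-\tfrac12Q\Phi .
$$

In the Lifshitz case, the coordinate $u$ of [16] is given by $r=u^{-w_0}$.

Let $r_h$ be a nonextremal outer horizon, with entropy $S=\Omega r_h^n/4G$ and chemical potential $\mu=\Phi(r_h)$. We define a local temperature and evaluate it by differentiating (2.11):

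$$
T(r)\equiv\frac{w_0Z\,r^{D+1}\partial_rF}{4\pi r_h^n}=\frac{Dm-r\,\partial_rm}{nS}=\frac{DM-(n+\alpha+\nu)\,Q\Phi(r)}{nS}. \tag{2.13}
$$

Since $Z=1$ at the horizon, $T(r_h)$ is the Hawking temperature $T=1/\beta$. Outside the horizon $T(r)\ge T$, so $F$ increases from $0$ to $1$. For a neutral brane, $T(r)=T$ everywhere.

## 3 Growth of operator size and complexity

### 3.1 The correspondence with full backreaction

For real $p$, consider

$$
I_p=\int w\,r^p\,dl,
$$

evaluated on a smooth family of extremal curves whose ends lie on the cutoff surfaces $r=r_c$ of a two-sided geometry. Let both ends move along $\xi$, with parameter $t$. As $r_c\to\infty$ this is the flow generated by $H_R-H_L$. It fixes the thermofield double and takes $O_R|\mathrm{TFD}\rangle$ to $O_R(-t)|\mathrm{TFD}\rangle$.

The displacement of the extremal curve differs from $\xi$ by a vector that vanishes at the ends. By extremality, that difference does not change $I_p$ at first order. We may therefore carry the whole curve along $\xi$. Since $\xi(r)=0$, equation (2.6) gives

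$$
\frac{dI_p}{dt}=\gamma\int r^p\,\frac{\mathcal NJ}{Z}\,dl. \tag{3.1}
$$

We define complexity and size by

$$
\mathcal C=\frac{nZ_\infty}{8\pi G}\,\Omega I_n,\qquad s=nS\,\big(I_0-I_0^{\rm TFD}\big). \tag{3.2}
$$

The first is the volume in units of the local curvature length, a functional of the general type considered in [21]. In Einstein–AdS gravity it is exactly the complexity of [8]. The second is the increase in wormhole length, multiplied by the entropy of the unperturbed brane, following [4, 5].

With $dV=\Omega r^ndl$, the cases $p=n$ and $p=0$ of (3.1) read

$$
\boxed{\;\frac{d\mathcal C}{dt}=\int dV\,\frac{Z_\infty}{Z}\,\mathcal NJ,\qquad \frac{ds}{dt}=2\pi\int dV\,\Big(\frac{r_h}{r}\Big)^n\frac{\mathcal NJ}{Z}\;} \tag{3.3}
$$

where each integral is over the corresponding extremal slice. No energy condition or expansion has been used. For Einstein–AdS gravity, the first formula is the planar form of the result of [8]. All higher-curvature couplings enter through a local Newton constant $G/Z$.

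The same proof covers three variations:

- In Lovelock gravity, (3.1) uses only $H_{01}=-\gamma rJ/Z$. This also holds in spherical and hyperbolic symmetry, with $\psi=[\pm1-(\nabla r)^2]/r^2$ [19].
- For a Lovelock functional $\int wL(r,b)\,dl$, the flow fixes $r$ and $b\,dl$. Hence (3.1) holds with $r^p$ replaced by $L-b\,\partial_bL$. This includes the Gauss–Bonnet "complete volume" [13, 22], which takes that form after an integration by parts.
- In the Lifshitz models, $p=n-\alpha$ gives a functional proportional to the ordinary volume in every static brane.

### 3.2 The size of a falling particle

Let a particle of rest mass $m_p$, charge $q$ and energy $E$ fall radially in the right exterior. The left mass and charge are unchanged. Multiplying its locally measured energy and momentum by $\mathcal N$ gives

$$
\mathcal E=\frac{E-q\Phi}{\sqrt F},\qquad P=\sqrt{\mathcal E^2-m_p^2\mathcal N^2},\qquad \frac{dr}{dt}=-\frac{P}{\mathcal E}\,w_0r^{D+1-n}F. \tag{3.4}
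$$

We work at first order in the backreaction and average the wormhole length over the torus. The static slice is extremal for every $p$, so $\delta\mathcal C$ and $s$ are integrals of the perturbation over that slice. They are linear and invariant under transverse translations and rotations. They therefore depend only on the planar average of the perturbation, which solves the linearized equations with the averaged source. A point particle can thus be replaced by a uniform sheet.

Since $J$ is already of first order, (3.3) can be evaluated on the static slice:

$$
\frac{d\mathcal C}{dt}=\frac{Z_\infty}{Z}\,P,\qquad \frac{ds}{dt}=2\pi\Big(\frac{r_h}{r}\Big)^n\frac PZ. \tag{3.5}
$$

We can also find $s$ itself, including its integration constant. In (2.12), the terms $Ja$ and $1-h$ are of second order. The change $\delta m$ at fixed $r$ therefore vanishes to the left of the particle. It jumps by $E-q\Phi$ at the particle and then changes at the rate $-q\,\partial_r\Phi$. To the right of the particle,

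$$
\delta m(r)=E-q\Phi(r),\qquad \delta F=-\frac{2\gamma\,\delta m}{\Omega w_0Zr^D}.
$$

With $dy=w\,dl$, the slice obeys $r_y^2=r^2F+a^2/w^2$, and $a^2$ is of second order. To the left of the particle, the linearized equation is $r_y\,\delta r_y=r_{yy}\,\delta r$. Its solutions that are smooth at the throat are multiples of $r_y$, which are shifts of $y$. That part of the length is unchanged.

To the right, the length is $\int dr/(r\sqrt F)$. Varying it and using (2.13) together with $nS\gamma/\Omega=2\pi r_h^n$, we obtain

$$
\boxed{\;s(t)=\int_{r(t)}^\infty\frac{E-q\Phi(r)}{T(r)}\,\frac{\partial_rF}{2F^{3/2}}\,dr\;} \tag{3.6}
$$

Differentiating this along the trajectory (3.4) reproduces (3.5), which was derived independently. There are three consequences.

- **Neutral branes.** Here $T(r)$ is constant and the integral is elementary:
$$
s=\beta\Big(\sqrt{P^2+m_p^2\mathcal N^2}-E\Big). \tag{3.7}
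$$
For a massless particle, $s(t)=\beta\,[P(t)-E]$. This holds along the entire fall, in every dimension, for all Lovelock couplings and all allowed $z,\theta$.

- **Charged branes.** For a neutral particle, $ds=d\mathcal E/T(r)$. This gives a precise form of the local-temperature proposal of [2]. The relation holds between differentials, and the temperature is (2.13).

- **Late times.** Suppose the particle reaches the horizon with $E>q\mu$. Then (3.4) gives $F\propto e^{-4\pi Tt}$, while $s\sqrt F\to\beta(E-q\mu)$ and $P\sqrt F\to E-q\mu$. Hence
$$
s\simeq\beta P\simeq\frac{\beta}{Z_\infty}\frac{d\mathcal C}{dt}\propto e^{2\pi Tt}. \tag{3.8}
$$
This is (1.1) with its coefficients determined.

### 3.3 Dependence on the couplings and the charge

Let $\epsilon=(\mu/\mu_{\rm ext})^2$, with the extremal value taken at the same $r_h$. Equation (2.13) gives

$$
T_{\rm GB}=\frac{(n+1)\,r_h(1-\epsilon)}{4\pi}\sqrt{\frac{1+\sqrt{1-4\lambda}}{2}},\qquad T_{\rm Lif}=\frac{(n+z-\theta)(1-\epsilon)}{4\pi u_h^z}. \tag{3.9}
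$$

At unit horizon radius and fixed $\epsilon$, the exponent in (3.8) decreases with $\lambda$ and $\theta$ and increases with $z$. These are the trends reported in [16]. They reflect the change of temperature, as one expects from shock waves [7]. We now compare theories at the same $T$, $E$ and $\epsilon$. In the first two cases the particle is massless and neutral and leaves the boundary at $t=0$, so $P=E/\sqrt F$.

**Gauss–Bonnet coupling.** Put $x=r_h/r$ and $\phi=-\psi$. The brane is determined by

$$
\phi-\lambda\phi^2=1-x^{n+1}-\epsilon\,\frac{n+1}{n-1}\big(x^{n+1}-x^{2n}\big),
$$

with $Z=1-2\lambda\phi$ and $F=\phi/\phi_\infty$. The trajectory is

$$
4\pi Tt=(n+1)(1-\epsilon)\int_0^{x}\frac{d\tilde x}{\phi(\tilde x)}.
$$

At fixed $x$ we have $\partial_\lambda\phi=\phi^2/Z>0$, so $x(t)$ increases with $\lambda$. Also

$$
\partial_\lambda\log F=\frac\phi Z-\frac{\phi_\infty}{Z_\infty}<0,
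$$

because $\phi/(1-2\lambda\phi)$ increases with $\phi$. Since $F$ decreases with $x$, both effects lower $F$ along the trajectory. Thus *$P(t)$ strictly increases with $\lambda$ at every $t>0$, for all $\lambda<1/4$.* By (3.7), so does $s(t)$ in a neutral brane.

In a charged brane, use $ds/dt=2\pi E\,x^n/(Z\sqrt F)$. At fixed $x$ this increases with $\lambda$, since both $Z$ and $F$ decrease. It increases with $x$ provided $(1-2\lambda\phi)\sqrt\phi$ increases with $\phi$. That holds when $6\lambda\phi_\infty\le1$, or $\lambda\le5/36$. So $s(t)$ strictly increases with $\lambda$ in this range, for every nonextremal charge.

**Lifshitz exponents.** For a neutral brane, $F=1-v$ with $v=(r_h/r)^D$, and (3.4) integrates to

$$
4\pi Tt=\int_0^v\frac{\tilde v^{\,k-1}\,d\tilde v}{1-\tilde v},\qquad k=\frac{z}{n+z-\theta}.
$$

The histories $P(t)$ and $s(t)$ depend on $n,z,\theta$ only through $k$. The integrand decreases with $k$, so $v(t)$ increases with $k$. Thus *$P(t)$ and $s(t)$ strictly increase with both $z$ and $\theta$ at every $t>0$.* In terms of the digamma function $\Psi$, the late-time size is

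$$
s\simeq\beta E\,\exp\Big[2\pi Tt+\tfrac12\big(\Psi(k)-\Psi(1)\big)\Big]. \tag{3.10}
$$

**Charge of the particle.** Take $Q>0$ in either family of theories, and release a massive particle from rest at $r_0$. Write $N=\mathcal N\sqrt F$ for the lapse. Then

$$
E-q\Phi(r)=m_pN(r_0)-q\,[\Phi(r)-\Phi(r_0)].
$$

The particle falls to the horizon whenever

$$
q<q_c=\inf_{r_h\le r<r_0}\frac{m_p\,[N(r_0)-N(r)]}{\Phi(r)-\Phi(r_0)}.
$$

At each $r<r_0$, raising $q$ lowers $E-q\Phi$ and hence the speed $P/\mathcal E=[1-m_p^2N^2/(E-q\Phi)^2]^{1/2}$. So $r(t)$ increases with $q$. By (3.6), $s(t)-s(0)$ is an integral over $[r(t),r_0]$ whose range and positive integrand both shrink. Thus *the growth $s(t)-s(0)$ strictly decreases with $q<q_c$ at every $t>0$*, while its exponent remains $2\pi T$. This establishes, for the size (3.2), the suppression observed in [16, 17].

### 3.4 A sharp bound on the growth

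The exponential growth (3.8) cannot persist once backreaction is large. To bound it, we return to the nonlinear equations on a two-sided planar slice with $\Theta=0$. Assume $\rho\ge|J|$, which follows from the dominant energy condition for the matter. Assume also $h\le1$, which holds in all the Lifshitz models and for convex $W$.

Moving only the right end of the slice changes $\mathcal C$ by the boundary term $(\Omega Z_\infty/\gamma)\,wr^n\,\xi\cdot e_1$. Together with (2.11), this gives

$$
\frac{\partial\mathcal C}{\partial t_R}=\frac{\Omega Z_\infty w_0}{2\gamma}\lim r^D(Y_+-Y_-),\qquad M_R=\frac{\Omega Z_\infty w_0}{2\gamma}\lim r^D(1-Y_+Y_-), \tag{3.11}
$$

with the limits taken at the right boundary.

Near each end $F\to1$ and $r$ increases outward. Hence $Y_\pm<0$ near the left end and $Y_\pm>0$ near the right end. By (2.7), $Y_\pm'<0$ wherever $|Y_\pm|>1$. Moving to the right, $Y_\pm$ can therefore never rise above $1$. It cannot drop below $-1$ either, since it would then stay negative up to the right end. So $|Y_\pm|\le1$ on the whole slice, and

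$$
1-Y_+Y_-\mp(Y_+-Y_-)=(1\mp Y_+)(1\pm Y_-)\ge0 .
$$

Applying this at each boundary yields

$$
\boxed{\;\Big|\frac{\partial\mathcal C}{\partial t_R}\Big|\le M_R,\qquad \Big|\frac{\partial\mathcal C}{\partial t_L}\Big|\le M_L\;} \tag{3.12}
$$

In particular, the total infalling momentum in the first formula of (3.3) never exceeds $M_L+M_R$.

To see that the constant is optimal, subtract the two equations (2.7). This shows that $r^D(Y_+-Y_-)$ is constant along the slice wherever $J=0$.

*Lifshitz models.* In a neutral brane, take a slice that turns around at a point with $-1<F<0$. There $Y_+=-Y_-=\sqrt{-F}$, so the rate is $2M\sqrt{-F}/(1-F)$. It tends to $M$ as $F\to-1$.

*Lovelock gravity.* Let a thin ingoing null shell raise the mass of a neutral brane from $M_0$ to $M$ (see [23] for these solutions). Take the extremal slice that is static inside the shell and crosses it at a radius $r_1$ outside the final horizon. Ingoing null matter has $\rho=J$, so (2.7) makes $Y_+$ continuous across the shell. Just outside it,

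$$
Y_+=\sqrt{F_{M_0}(r_1)},\qquad Y_+Y_-=F_M(r_1).
$$

The slice then reaches the boundary, because $b^2=w^2r^2F+a^2>0$. Let $\psi_1$ be the value of $\psi$ just outside the shell. As $M_0\to0$ we have $Y_+\to1$, and

$$
\frac1M\frac{\partial\mathcal C}{\partial t_R}\;\longrightarrow\;\frac{Z_\infty(\psi_1-\psi_\infty)}{W(\psi_1)}. \tag{3.13}
$$

This tends to $1$ as $r_1\to\infty$, so (3.12) is sharp.

In Gauss–Bonnet gravity, the right side of (3.13) equals $[1+\lambda(\psi_1-\psi_\infty)/Z_\infty]^{-1}$. It exceeds $1$ for every $\lambda<0$, and the violation persists for small $M_0>0$. Therefore *in Gauss–Bonnet gravity, (3.12) holds on all two-sided planar extremal slices obeying the dominant energy condition if and only if $\lambda\ge0$.*

## 4 Remarks

Both relations in (1.1) come from one local fact, equation (2.6): infalling momentum stretches a spatial slice. The identity (3.7) is a counterpart of the $AdS_2$ and BTZ results [5, 6] for branes that have no enhanced symmetry.

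A positive Gauss–Bonnet coupling does not slow the growth of the size (3.2) at fixed temperature. It does limit the nonlinear growth of complexity. For $\lambda\ge0$, no planar state obeying the dominant energy condition has a larger rate per unit energy than a massless particle has as it leaves the boundary, where $d\mathcal C/dt=E$. For $\lambda<0$ there are extremal slices with a larger rate. This statement does not depend on the normalization of $\mathcal C$, and it extends the eternal-black-hole and null-shell studies [12, 13] to arbitrary infalling matter. By contrast, the comparisons of amplitudes between theories in Section 3.3 use the normalizations (3.2) and (3.4).

The nonlinear results assume symmetry. The point-particle results do not, but they are first order in the backreaction and so apply before scrambling, while $s\ll S$. The endpoint $\theta=n(z-1)$ is excluded because the dilaton couplings are singular there.

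Finally, we have defined size geometrically. It agrees with a size defined through two-sided correlators when the geodesic through the throat controls those correlators, and in higher dimensions other saddles can compete with that geodesic [24]. We have not derived (3.7) from a microscopic definition of size in the boundary theory.
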